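\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\epsilon}
\newcommand{\D}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Pathwise reduction of fast dynamical boundary conditions]
{A pathwise proof of the reduction theorem for stochastic partial
differential equations under fast dynamical boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A stochastic reaction-diffusion equation with a fast, randomly forced
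dynamical boundary condition is considered. Wang and Duan showed that its
solution converges in probability to the solution of an effective equation
with a Robin boundary condition. A short proof of this theorem is given,
under weaker hypotheses. It consists of one energy estimate and a
deterministic compactness argument for the difference of the two
solutions. Furthermore, assuming that the derivative of the nonlinearity
grows at most quadratically, both the normal deviations and the large
deviations (conditioned on the interior noise and the initial value) are
derived from a single deterministic expansion.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Noise often reaches a physical system through its boundary. Parabolic
equations with a random boundary flux are treated in, for example,
\cite{DZ93, FW92, Mas95}. If the boundary can itself store heat or mass,
the boundary condition also involves a time derivative and is called
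\emph{dynamical}. For stochastic equations with such conditions see
\cite{BZ, CDZ, ChSch04}.

When the boundary relaxes much faster than the interior, one expects that
this time derivative can be neglected. Wang and Duan \cite{WD} examined
the question for the model
\begin{equation}\label{sys}
\begin{aligned}
du_\e&=[\D u_\e+f(u_\e)]\,dt+\sigma_1\,dW_1 &&\text{in } D,\\
\e\,du_\e&=[-\p_\nu u_\e-u_\e]\,dt+\sqrt\e\,\sigma_2\,dW_2
   &&\text{on }\Gamma_1,\\
u_\e&=0&&\text{on }\Gamma_2,
\end{aligned}
\end{equation}
where $f$ is dissipative and of cubic growth. Their main theorem
\cite[Theorem 5.2]{WD} states that, as $\e\to0$, $u_\e$ converges in
probability to the solution of the effective system
\begin{equation}\label{eff}
\begin{gathered}
du=[\D u+f(u)]\,dt+\sigma_1\,dW_1\ \text{ in } D,\\
\p_\nu u+u=0\ \text{ on }\Gamma_1,\qquad u=0\ \text{ on }\Gamma_2 .
\end{gathered}
\end{equation}
After the basic energy estimate, their proof passes through an $H^1$
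estimate uniform in time, tightness of the laws, the Prohorov and Skorohod
theorems, a limit passage in stochastic integrals on conditioned
probability spaces, and the Gy\"ongy--Krylov criterion \cite{GK}.

First, we prove this theorem in full with none of those steps (see Theorem
\ref{main1}). The interior noise cancels in $u_\e-u$. After integration in
time, the only forcing left in the equation for this difference is the
boundary term
\[
g_\e=\sqrt\e\,\sigma_2W_2-\e\,(u_\e-u_\e(0))|_{\Gamma_1},
\]
which is small whenever the energy of $u_\e$ is bounded. This term is rough
in time, but test functions that vanish on the boundary do not see it, and
such test functions suffice for compactness. So the limit can be taken one
sample path at a time. The spatial regularity of $W_1$ and the fourth
moments of the initial value assumed in \cite{WD} are not needed.

Then we turn to the two companion results of \cite{WD}, on the normal
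deviations $\e^{-1/2}(u_\e-u)$ and the large deviations of
$\e^{-\kappa}(u_\e-u)$, $0<\kappa<1/2$. Both follow from one deterministic
expansion (see Theorems \ref{main2} and \ref{main3}). Our statements of
these two results differ from the printed ones in two respects. We assume
a growth bound on $|f'|$; a bound of this kind is used but not stated in
\cite{WD} (see Remark \ref{growth}). Also, the rate function depends on the
random function $u$, so we state the large deviations principle
conditionally on the data that determine $u$. Neither point concerns the
main theorem.

The closest earlier work is \cite{WD} itself. From there we take the
product space formulation (see also \cite{ChSch04}) and the use of the
compactness lemmas of Lions \cite{Lions}. The equation for $u_\e-u$ also
appears there, in the study of deviations. Removing an additive noise by
subtraction is a classical device \cite{BT, DZ92}. The maximum principle in
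\S\ref{s6} is proved by Stampacchia's truncation method, and the passage
from isoperimetry to large deviations follows \cite[Chapter 4]{Led}.
Pathwise proofs of deviation theorems for other equations are given in
\cite{Gus}. For the deterministic linear heat equation in a half-space,
singular limits of dynamical boundary conditions are studied through
explicit kernels in \cite{IKK}.

The setting is described in \S\ref{s2}. The energy estimate is obtained in
\S\ref{s3} and the compactness argument in \S\ref{s4}. They are combined in
\S\ref{s5}, which completes the proof of the main theorem. Normal and large
deviations occupy \S\ref{s6} and \S\ref{s7}.

\section{Problem formulation}\label{s2}

Fix $T>0$ and a bounded smooth domain $D\subset\R^N$, $1\le N\le3$, with
outer normal $\nu$. Let $\Gamma_1,\Gamma_2$ be disjoint open subsets of
$\p D$ whose closures cover $\p D$. Put
\[
D_T=(0,T)\times D,\qquad H=L^2(D),\qquad K=L^2(\Gamma_1),
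\]
and let $V$ consist of the functions in $H^1(D)$ that vanish on $\Gamma_2$.
We write $|\cdot|_q$ for the norm of $L^q(D)$, $\gamma:V\to K$ for the
trace, and $\gamma^*:K\to V'$ for its adjoint. The form
\[
a(\phi,\psi)=\int_D\nabla\phi\cdot\nabla\psi\,dx
 +\langle\gamma\phi,\gamma\psi\rangle_K
\]
defines an operator $A:V\to V'$. By the Friedrichs inequality,
$\|\phi\|=a(\phi,\phi)^{1/2}$ is equivalent to the $H^1$ norm on $V$. Since
$N\le3$, we have $V\subset L^6(D)$ and $L^{6/5}(D)\subset V'$. For
$0\le\e\le1$ and $\phi\in V$ set
\[
J_\e\phi=(\phi,\sqrt\e\,\gamma\phi)\in X:=H\times K,\qquad
M_\e\phi=\phi+\e\gamma^*\gamma\phi\in V'.
\]
The energy space and the space in which the limit is taken are
\[
\cE=L^2(0,T;V)\cap L^4(D_T),\qquad
\cH=L^2(D_T)\cap C([0,T];H^{-1}(D)),
\]
where $H^{-1}(D)$ is the dual of $H_0^1(D)$. Constants $C$ never depend on
$\e$.

Both systems start from $u^0$, and in \eqref{sys} the initial boundary
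value is $\gamma u^0$. Our hypotheses are as follows.
\begin{description}
\item[(F)] $f\in C^1(\R)$, and for some $a_1,b_1>0$ and all $r\in\R$,
\[
f(r)r\le-a_1r^4+b_1,\quad |f(r)|\le a_1|r|^3+b_1,\quad
f'(r)\le-a_1r^2+b_1 .
\]
\item[($\Sigma$)] $W_1$ and $W_2$ are independent Wiener processes in $H$
and $K$ with trace class covariances $Q_1$ and $Q_2$. The initial value
$u^0\in V$ is $\mathcal F_0$-measurable and independent of $(W_1,W_2)$, and
$\E\|u^0\|^2<\infty$.
\end{description}
These are implied by the hypotheses of \cite[Theorem 5.2]{WD}. Replacing
$W_i$ by $\sigma_iW_i$, we take $\sigma_1=\sigma_2=1$ from now on.

A \emph{weak solution} of \eqref{sys} is an adapted process $u_\e$ with
paths in $\cE\cap C([0,T];H)$ such that, almost surely,
\begin{equation}\label{weak}
M_\e(u_\e(t)-u^0)+\int_0^tAu_\e\,ds
=\int_0^tf(u_\e)\,ds+W_1(t)+\sqrt\e\,\gamma^*W_2(t).
\end{equation}
Identities of this kind are understood in $V'$, for almost every $t$. This
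is the usual weak formulation, written for test functions independent of
time. The case $\e=0$ defines the weak solution $u$ of \eqref{eff}.

We shall use two textbook lemmas. The first is
\cite[Chapter 1, Lemma 1.3 and Theorem 5.1]{Lions}.

\begin{lemma}\label{comp}
{\rm(i)} A bounded sequence in $L^{4/3}(D_T)$ that converges almost
everywhere converges weakly to the same limit.

{\rm(ii)} A bounded sequence in $L^2(0,T;V)$ whose time derivatives are
bounded in $L^{4/3}(0,T;H^{-1}(D))$ is precompact in $L^2(D_T)$.
\end{lemma}

The second is the basic theorem on deterministic monotone parabolic
equations \cite[Chapter 2, \S1]{Lions}, with the closure of $J_\e V$ in $X$
as pivot space. It applies because $b_1r-f(r)$ is nondecreasing, with the
growth and coercivity given by (F).

\begin{lemma}\label{mono}
Fix $\e\in[0,1]$ and $y^0\in V$, and consider the equation
\begin{equation}\label{det}
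M_\e(y(t)-y^0)+\int_0^tAy\,ds=\int_0^tF\,ds .
\end{equation}
{\rm(i)} If $y\in\cE$ solves \eqref{det} with $F\in L^{4/3}(D_T)$, then
$J_\e y\in C([0,T];X)$ and
\[
\tfrac12|J_\e y(t)|_X^2+\int_0^t\|y\|^2ds
=\tfrac12|J_\e y^0|_X^2+\int_0^t\!\!\int_DFy\,dx\,ds .
\]
{\rm(ii)} For each $z\in L^4(D_T)$, exactly one $y\in\cE$ solves
\eqref{det} with $F=f(y+z)$. It is the weak limit of Galerkin
approximations, and so depends measurably on $(y^0,z)$.
\end{lemma}

\section{An a priori estimate}\label{s3}

The main theorem needs only the following estimate.

\begin{theorem}\label{wellpose} (\textbf{Wellposedness and energy bound})\\
Assume {\rm(F)} and $(\Sigma)$. For every $\e\in[0,1]$ there is a unique
weak solution of \eqref{weak}, and
\begin{equation}\label{energy}
\E\int_0^T\big(\|u_\e\|^2+|u_\e|_4^4\big)\,dt\le C .
\end{equation}
\end{theorem}

\begin{proof}
The map $J_\e:V\to X$ is compact and injective. Hence $V$ has an orthogonal
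basis $(e_k)$, depending on $\e$, such that $Ae_k=\lambda_kM_\e e_k$ with
$\lambda_k>0$ and the $J_\e e_k$ are orthonormal in $X$. The real Wiener
processes $\beta_k=\langle(W_1,W_2),J_\e e_k\rangle_X$ have variances
$q_kt$, where $\sum q_k\le q:=\operatorname{Tr}Q_1+\operatorname{Tr}Q_2$.
Define
\begin{equation}\label{z}
z_\e(t)=\sum_ke_k\int_0^te^{-\lambda_k(t-s)}\,d\beta_k(s).
\end{equation}
Since $\|e_k\|^2=\lambda_k$, the It\^o isometry gives
$\E\|z_\e(t)\|^2\le q/2$. Since $z_\e(t)$ is Gaussian, also
$\E|z_\e(t)|_4^4\le C\,\E\|z_\e(t)\|^4\le Cq^2$. Testing with each $e_k$
shows that $z_\e$ solves \eqref{weak} with $f$ and $u^0$ replaced by zero.
The process $J_\e z_\e$ is continuous in $X$, being the convolution of a
contraction semigroup with a trace class noise \cite[Chapter 6]{DZ92}.

Thus $u_\e=y+z_\e$ solves \eqref{weak} if and only if $y$ solves
\eqref{det} with $y^0=u^0$ and $F=f(y+z_\e)$. Lemma \ref{mono} gives
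existence and uniqueness and, applied on each $[0,t]$, adaptedness. By (F)
and Young's inequality,
\[
f(u_\e)\,y=f(u_\e)(u_\e-z_\e)\le-\tfrac{a_1}2u_\e^4+C(1+z_\e^4).
\]
So the energy identity yields
\[
\int_0^T\Big(\|y\|^2+\tfrac{a_1}2|u_\e|_4^4\Big)dt
\le C\|u^0\|^2+C\int_0^T\big(1+|z_\e|_4^4\big)\,dt .
\]
Taking expectations and using the bounds on $z_\e$, we obtain
\eqref{energy}.
\end{proof}

\section{Compactness of sample paths}\label{s4}

This section is deterministic.

\begin{theorem}\label{stab} (\textbf{Stability under boundary forcing})\\
Assume {\rm(F)} and let $u\in L^4(D_T)$. Suppose that $(w_n)$ is bounded in
$\cE$, that $g_n\to0$ in $L^2(0,T;K)$, and that
\begin{equation}\label{diff}
w_n(t)+\int_0^tAw_n\,ds=\int_0^t[f(u+w_n)-f(u)]\,ds+\gamma^*g_n(t).
\end{equation}
Then $w_n\to0$ in $\cH$.
\end{theorem}

\begin{proof}
By (F), $f(u+w_n)-f(u)$ is bounded in $L^{4/3}(D_T)$. The functional
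$\gamma^*g_n(t)$ vanishes on $H_0^1(D)$, so \eqref{diff} shows that
\begin{equation}\label{dt}
\p_tw_n\ \text{ is bounded in }\ L^{4/3}(0,T;H^{-1}(D)).
\end{equation}
By Lemma \ref{comp}, every subsequence has a further subsequence along
which $w_n$ tends to some $w\in\cE$ in $L^2(D_T)$, almost everywhere, and
weakly in $L^2(0,T;V)$, while $f(u+w_n)\to f(u+w)$ weakly in
$L^{4/3}(D_T)$.

Now apply \eqref{diff} to an arbitrary $\phi\in V$. Each term converges
weakly in $L^2(0,T)$, and therefore
\[
w(t)+\int_0^tAw\,ds=\int_0^t[f(u+w)-f(u)]\,ds .
\]
Lemma \ref{mono}(i) with $\e=0$, together with $f'\le b_1$, gives
$|w(t)|_2^2\le2b_1\int_0^t|w|_2^2\,ds$. Hence $w=0$, and the whole sequence
tends to zero in $L^2(D_T)$. By \eqref{dt} the maps
$w_n:[0,T]\to H^{-1}(D)$ are uniformly equicontinuous, so they also tend to
zero uniformly.
\end{proof}

\section{Effective dynamics}\label{s5}

Take any sequence $\e_n\to0$. Subtracting \eqref{weak} with $\e=0$ from
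\eqref{weak} with $\e=\e_n$, we see that, almost surely, \eqref{diff} holds
for all $n$ with
\[
w_n=u_{\e_n}-u,\qquad
g_n=\sqrt{\e_n}\,W_2-\e_n\gamma(u_{\e_n}-u^0).
\]
Fix $R>0$ and let $\chi_n$ be the indicator of the event
\[
\int_0^T\big(\|u_{\e_n}\|^2+|u_{\e_n}|_4^4\big)\,dt\le R .
\]
The pair $(0,0)$ satisfies \eqref{diff}, and hence so does
$(\chi_nw_n,\chi_ng_n)$. For almost every $\omega$, the sequence
$\chi_nw_n$ is bounded in $\cE$, and
\[
|\chi_ng_n|_{L^2(0,T;K)}\le\sqrt{\e_n}\,|W_2|_{L^2(0,T;K)}
+C\e_n\big(\sqrt R+\|u^0\|\big)\to0 .
\]
By Theorem \ref{stab}, $\chi_nw_n\to0$ in $\cH$ almost surely. So for every
$\delta>0$, \eqref{energy} and the Chebyshev inequality give
\[
\limsup_{n\to\infty}\PP\{|w_n|_\cH>\delta\}
\le\sup_n\PP\{\chi_n=0\}\le C/R .
\]
Letting $R\to\infty$ proves the main theorem.

\begin{theorem}\label{main1} (\textbf{Effective system})\\
Assume {\rm(F)} and $(\Sigma)$, and let $T>0$. As $\e\to0$, the solution
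$u_\e$ of \eqref{sys} converges in probability to the solution $u$ of
\eqref{eff} in the space
\[
\cH=L^2(0,T;L^2(D))\cap C([0,T];H^{-1}(D)).
\]
\end{theorem}

\section{Normal deviations}\label{s6}

The deviations are governed by the linearized system
\begin{equation}\label{lin}
\begin{gathered}
\dot v=\D v+f'(u)v\ \text{ in }D,\qquad v(0)=0,\\
\p_\nu v+v=\dot g\ \text{ on }\Gamma_1,\qquad v=0\ \text{ on }\Gamma_2 .
\end{gathered}
\end{equation}
To control its coefficient we assume, in this section and the next,
\begin{description}
\item[(F$'$)] $|f'(r)|\le C(1+r^2)$ for all $r\in\R$.
\end{description}

\begin{remark}\label{growth}
Every cubic polynomial satisfies {\rm(F$'$)}. Condition {\rm(F)} bounds
$f'$ only from above. In \cite[\S6]{WD}, the weak convergence lemma of
Lions is applied to $f'$ evaluated between $u$ and $u_\e$, which
presupposes a uniform $L^q$ bound on these functions. We do not prove
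Theorems \ref{main2} and \ref{main3} under {\rm(F)} alone.
\end{remark}

We shall build an approximate solution from linear problems and compare it
with $u_\e$ by a maximum principle. With the basis of \S\ref{s3}, define
$P_\e(t):V'\to V$ by
\[
P_\e(t)\ell=\sum_ke^{-\lambda_kt}\ell(e_k)e_k,\qquad t>0 .
\]
Say that a linear map $L$ from $V$ to a Banach space has \emph{order}
$\theta\in[0,1]$ if $|L\phi|\le C|\phi|_2^{1-\theta}\|\phi\|^\theta$. Put
$p=12/5$. By the H\"older and Sobolev inequalities, the inclusions of $V$
in $L^2$, $L^p$, $L^{2p}$ and $V$ have orders $0$, $\frac14$, $\frac78$ and
$1$. By the trace inequality, $\gamma$ has order $\frac12$.

\begin{lemma}\label{kernel}
Let $L_1,L_2$ have orders $\theta_1,\theta_2$, and put
$s=(\theta_1+\theta_2)/2$. For $j=0,1$ and $0\le m\le1$, in operator norm,
\begin{align*}
|L_1\,\p_t^jP_\e(t)\,L_2^*|&\le Ct^{-j-s},\\
|L_1\,\p_t^j(P_\e-P_0)(t)\,L_2^*|&\le C\e^mt^{-j-s-m/2}.
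\end{align*}
In the first bound, $J_\e$ and $\sqrt\e\,\gamma$ may be counted as maps of
order $0$.
\end{lemma}

\begin{proof}
Complexify, and let $R_\e=(\lambda M_\e+A)^{-1}$ for $\lambda\ne0$,
$|\arg\lambda|\le3\pi/4$. In this sector
\[
n(\phi)^2:=|\lambda|\,|J_\e\phi|_X^2+\|\phi\|^2
\le C\,\big|\langle(\lambda M_\e+A)\phi,\bar\phi\rangle\big| .
\]
Also $|L_i\phi|\le C|\lambda|^{(\theta_i-1)/2}n(\phi)$, and this holds with
$\theta_i=0$ for $J_\e$ and $\sqrt\e\,\gamma$. For $\phi=R_\e L_2^*x$ we
get $n(\phi)\le C|\lambda|^{(\theta_2-1)/2}|x|$, so
\[
|L_1R_\e L_2^*|\le C|\lambda|^{s-1}.
\]
Apply this to both factors in
$R_\e-R_0=-\e\lambda(R_\e\gamma^*)(\gamma R_0)$. The result is
$|L_1(R_\e-R_0)L_2^*|\le C\e|\lambda|^{s-1/2}$. The same quantity is at
most $C|\lambda|^{s-1}$, hence at most $C\e^m|\lambda|^{s-1+m/2}$. Now use
\[
\p_t^jP_\e(t)=\frac1{2\pi i}\int\lambda^je^{\lambda t}R_\e\,d\lambda,
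\]
where the contour is the boundary of
$\{|\lambda|>1/t,\ |\arg\lambda|<3\pi/4\}$.
\end{proof}

Fix $\alpha\in(\frac7{16},\frac12)$. For $Y=H$ or $K$, let $\cC(Y)$ be the
closure, in the $\alpha$-H\"older norm, of the smooth paths $[0,T]\to Y$
that start at $0$. Almost surely $W_1\in\cC(H)$ and $W_2\in\cC(K)$. Write
$*$ for convolution in time over $(0,t)$, and set
\[
\cK_\e G(t)=P_\e(t)G(t)+\int_0^tP_\e'(t-\tau)\,[G(\tau)-G(t)]\,d\tau .
\]
This is $\int_0^tP_\e(t-\tau)\,dG(\tau)$ integrated by parts.

A kernel bound $t^{-j-\sigma}$, $j=0,1$, controls the convolution with a
bounded function if $\sigma<1$. It controls $\cK_\e$ on $\alpha$-H\"older
paths if $\sigma<\alpha$. Denote the norm of $L^\infty(0,T;L^q(D))$ by
$|\cdot|_{\infty,q}$. Lemma \ref{kernel}, with $m=\frac58$ or $m=\frac18$,
gives
\begin{align}
|P_\e*F|_{\infty,2p}+\e^{-5/8}|(P_\e-P_0)*F|_{\infty,p}
 &\le C|F|_{L^\infty(0,T;V')},\label{La}\\
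|\cK_\e G|_{\infty,2p}+\e^{-5/8}|(\cK_\e-\cK_0)G|_{\infty,p}
 &\le C|G|_{\cC(H)},\label{Lb}\\
\sqrt\e\,|\cK_\e\gamma^*g|_{\infty,2p}
 +\e^{-1/8}|(\cK_\e-\cK_0)\gamma^*g|_{\infty,p}
 &\le C|g|_{\cC(K)},\label{Lc}\\
|\cK_\e\gamma^*g|_{\infty,p}&\le C|g|_{\cC(K)}.\label{Ld}
\end{align}
Indeed $\sigma=\frac{15}{16}$ in \eqref{La}, $\sigma=\frac7{16}$ in
\eqref{Lb} and \eqref{Lc}, and $\sigma=\frac38$ in \eqref{Ld}. For $\e=0$
the difference terms are omitted. If $h(0)=0$ and $\dot h\in L^2(0,T;K)$,
then $\cK_\e\gamma^*h=P_\e*\gamma^*\dot h$. The norm of
$P_\e(t)\gamma^*:K\to L^{2p}$ is at most $Ct^{-11/16}\in L^{24/17}(0,T)$,
so Young's inequality gives
\begin{equation}\label{Le}
|\cK_\e\gamma^*h|_{L^{2p}(D_T)}\le C|\dot h|_{L^2(0,T;K)} .
\end{equation}

By Lemma \ref{kernel} with $L_1=J_\e$, we may compare coefficients along
the $J_\e e_k$. This shows that the process \eqref{z} equals
$\cK_\e(W_1+\sqrt\e\,\gamma^*W_2)$, and that
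\begin{equation}\label{mild}
u_\e=u^0+P_\e*\big(f(u_\e)-Au^0\big)+\cK_\e W_1
 +\sqrt\e\,\cK_\e\gamma^*W_2 .
\end{equation}
By \eqref{Lb} and \eqref{Lc}, this formula for $z_\e$ defines an element of
$L^4(D_T)$ for all paths in $\cC(H)\times\cC(K)$. So Lemma \ref{mono}(ii)
defines $u_\e=y+z_\e\in L^4(D_T)$, satisfying \eqref{mild}, for \emph{all}
$\e\in[0,1]$ and \emph{all} $(u^0,W_1,W_2)\in V\times\cC(H)\times\cC(K)$.
We use this version of the solution from now on.

\begin{lemma}\label{max}
Let $\tilde u,r\in L^4(D_T)$ and $\rho\in L^{6/5}(D_T)$ satisfy
$r=P_\e*\big(f(\tilde u+r)-f(\tilde u)+\rho\big)$. Then
\[
|r|_{L^2(D_T)}\le C|\rho|_{L^{6/5}(D_T)},\qquad
|r|_{\infty,2p}\le C|\rho|_{\infty,6/5},
\]
with $C$ independent of $\tilde u$.
\end{lemma}

\begin{proof}
The norm of $P_\e(t):L^{6/5}\to L^2$ is at most $Ct^{-1/2}$. By Young's
inequality,
\begin{equation}\label{young}
|P_\e*F|_{L^2(D_T)}\le C|F|_{L^{6/5}(D_T)} .
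\end{equation}
We claim that if $F\in L^{6/5}(D_T)$, $y=P_\e*F$, and $F\le0$ on $\{y>0\}$,
then $y\le0$. Let $\Phi(x)=\int_0^x\min(\tau^+,1)\,d\tau$. For any
$F\in L^2(D_T)$, the eigenfunction expansion gives $y\in L^2(0,T;V)$ and
$J_\e y\in H^1(0,T;X)$. Test the equation of $y$ with $\Phi'(y)$, and drop
the nonnegative terms $a(y,\Phi'(y))$ and
$\e\int_{\Gamma_1}\Phi(\gamma y(t))$. This gives
\[
\int_D\Phi(y(t))\,dx\le\int_0^t\!\!\int_DF\,\Phi'(y)\,dx\,ds .
\]
Since $\Phi'$ is bounded and continuous, \eqref{young} extends this
inequality, for almost every $t$, to all $F\in L^{6/5}(D_T)$. The claim
follows.

Let $G=b_1|r|+|\rho|$. The claim with $F=-G$ shows that $P_\e*G\ge0$. Hence
on the set where $\pm r-P_\e*G>0$ we have $\pm r>0$, and there $f'\le b_1$
implies $\pm(f(\tilde u+r)-f(\tilde u)+\rho)\le G$. Using the claim again,
we find
\begin{equation}\label{dom}
|r|\le P_\e*\big(b_1|r|+|\rho|\big).
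\end{equation}
Thus $|r(t)|_2\le C\int_0^t|r|_2\,ds+\big|(P_\e*|\rho|)(t)\big|_2$. The
Gronwall inequality gives the first estimate by \eqref{young}, and
$|r|_{\infty,2}\le C|\rho|_{\infty,6/5}$ by \eqref{La}. The second estimate
then follows from \eqref{dom} and \eqref{La}.
\end{proof}

Fix $u^0\in V$ and $W_1\in\cC(H)$; constants may now depend on them. By
\eqref{La} and \eqref{Lb}, the function $\tilde u=u^0-P_0*Au^0+\cK_0W_1$
has $|\tilde u|_{\infty,2p}<\infty$. Lemma \ref{max} with $\e=0$,
$r=u-\tilde u$ and $\rho=f(\tilde u)$ shows that $|u|_{\infty,2p}<\infty$.
Therefore
\[
|f(u)|_{\infty,6/5}+|f'(u)|_{\infty,p}<\infty .
\]
The mild form of \eqref{lin} is
\begin{equation}\label{v}
v=P_0*\big(f'(u)v\big)+\cK_0\gamma^*g .
\end{equation}
Here $|f'(u)v|_{6/5}\le|f'(u)|_p|v|_p$, and $P_0(t):L^{6/5}\to L^p$ has
norm at most $Ct^{-5/8}$. So \eqref{v} is a linear Volterra equation with
an integrable kernel. By successive approximation and \eqref{Ld}, it has a
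unique solution $v=\Lambda g$ in $L^1(0,T;L^p(D))$, and $\Lambda$ is a
bounded linear map from $\cC(K)$ to $L^\infty(0,T;L^p(D))$.

\begin{lemma}\label{expand}
Let $0<\sqrt{\e_n}\le\delta_n\to0$. Let $\xi_n,h_n\in\cC(K)$, with
$(\xi_n)$ bounded in $\cC(K)$ and $(\dot h_n)$ bounded in $L^2(0,T;K)$.
Suppose that
\[
g_n:=\frac{\sqrt{\e_n}}{\delta_n}\,\xi_n+h_n\to g\quad\text{in }\cC(K).
\]
Let $u_n$ be the solution for $\e=\e_n$ and
$W_2=\xi_n+\delta_n\e_n^{-1/2}h_n$. Then
$\delta_n^{-1}(u_n-u)\to\Lambda g$ in $L^2(D_T)$.
\end{lemma}

\begin{proof}
Put $v=\Lambda g$ and $F_n=f(u)+\delta_nf'(u)v$, which is bounded in
$L^\infty(0,T;V')$. Define
\[
\tilde u_n=u^0+P_{\e_n}*(F_n-Au^0)+\cK_{\e_n}W_1
 +\delta_n\cK_{\e_n}\gamma^*g_n .
\]
Since $\delta_ng_n=\sqrt{\e_n}\,\xi_n+\delta_nh_n$, the estimates
\eqref{La}--\eqref{Le} show that $(\tilde u_n)$ is bounded in
$L^{2p}(D_T)$. Replacing $\e_n$ by $0$ and $g_n$ by $g$ in the definition
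of $\tilde u_n$ gives exactly $u+\delta_nv$. So the same estimates yield
\begin{equation}\label{close}
|\tilde u_n-u-\delta_nv|_{\infty,p}
\le C\big(\e_n^{5/8}+\delta_n\e_n^{1/8}+\delta_n|g_n-g|_{\cC(K)}\big)
=o(\delta_n).
\end{equation}
The functions $c_n=\int_0^1f'(u+\tau(\tilde u_n-u))\,d\tau$ tend to $f'(u)$
in measure, and they are bounded in $L^p(D_T)$ by (F$'$). The residual is
\[
\rho_n:=f(\tilde u_n)-F_n
=c_n(\tilde u_n-u-\delta_nv)+\delta_n\big(c_n-f'(u)\big)v .
\]
Both terms are $o(\delta_n)$ in $L^{p/2}(D_T)=L^{6/5}(D_T)$. For the first,
use \eqref{close}. For the second, use Vitali's theorem, which applies
because $\int_S|(c_n-f'(u))v|^{p/2}\le C(\int_S|v|^p)^{1/2}$ for measurable
$S\subset D_T$. By \eqref{mild}, Lemma \ref{max} applies to $\tilde u_n$,
$r=u_n-\tilde u_n$ and $\rho_n$. It gives
$|u_n-\tilde u_n|_{L^2(D_T)}=o(\delta_n)$, and \eqref{close} completes the
proof.
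\end{proof}

The choice $\delta_n=\sqrt{\e_n}$, $\xi_n=W_2$, $h_n=0$ gives the result of
this section.

\begin{theorem}\label{main2} (\textbf{Normal deviations})\\
Assume {\rm(F)}, {\rm(F$'$)} and $(\Sigma)$. As $\e\to0$,
$\e^{-1/2}(u_\e-u)$ converges in $L^2(0,T;L^2(D))$, almost surely and hence
in probability, to the mild solution $v=\Lambda W_2$ of \eqref{lin} with
$g=W_2$.
\end{theorem}

\section{Large deviations}\label{s7}

Let $0<\kappa<\frac12$, and put $v_\e^\kappa=\e^{-\kappa}(u_\e-u)$ and
$\eta_\e=\e^{\kappa-1/2}$. We keep $(u^0,W_1)$ fixed and regard
$v_\e^\kappa$ as a function of the path $W_2$. By independence, the
conditional law of $W_2$ is its own law $\mu$, a centered Gaussian measure
on the separable Banach space $\cC(K)$. Its Cameron--Martin norm is given
by
\[
|h|_\mu^2=\int_0^T|Q_2^{-1/2}\dot h(t)|_K^2\,dt,
\]
and is infinite when the right side is undefined.

We use three standard facts; see \cite{Bor} and \cite[Chapter 4]{Led}. The
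ball $\cU=\{|h|_\mu\le1\}$ is compact in $\cC(K)$. If $\cB$ is a closed
centered ball of $\cC(K)$ with $\mu(\cB)\ge\frac12$, then for $r>0$ and
$|h|_\mu<\infty$,
\begin{equation}\label{gauss}
\mu(\cB+h)\ge\tfrac12e^{-|h|_\mu^2/2},\qquad
\mu(\cB+r\cU)\ge1-e^{-r^2/2}.
\end{equation}
These inequalities come from the Cameron--Martin formula and from Borell's
isoperimetric inequality, respectively. Fix such a ball $\cB$.

For $y\in L^2(D_T)$ define
\begin{equation}\label{rate}
I(y)=\inf\big\{\tfrac12|h|_\mu^2:\ \Lambda h=y\big\},\qquad
\inf\emptyset=\infty .
\end{equation}
Since $\Lambda h$ solves \eqref{lin} with boundary flux $\dot h$, this is
the rate function of \cite[\S7]{WD}. By compactness of $\cU$, a finite
infimum is attained and the level set $\{I\le r^2/2\}=\Lambda(r\cU)$ is
compact.

For every $r>0$ we claim that
\begin{equation}\label{unif}
\lim_{\e\to0}\ \sup_{\xi\in\cB,\ h\in r\cU}
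\big|v_\e^\kappa(\xi+\eta_\e h)-\Lambda h\big|_{L^2(D_T)}=0 .
\end{equation}
Indeed, take any $\e_n\to0$, $\xi_n\in\cB$ and $h_n\in r\cU$. Along a
subsequence $h_n\to h$ in $\cC(K)$, and then
$\xi_n/\eta_{\e_n}+h_n\to h$ as well. Lemma \ref{expand} with
$\delta_n=\e_n^\kappa$ gives
$v_{\e_n}^\kappa(\xi_n+\eta_{\e_n}h_n)\to\Lambda h$. Since also
$\Lambda h_n\to\Lambda h$, the claim follows.

Now let $\delta,r>0$ and $I(y)<\infty$, and choose $h$ attaining the
infimum in \eqref{rate}. For small $\e$, \eqref{unif} and \eqref{gauss}
give
\begin{align*}
\mu\big\{|v_\e^\kappa-y|_{L^2(D_T)}<\delta\big\}
 &\ge\mu(\cB+\eta_\e h)\ge\tfrac12e^{-\eta_\e^2I(y)},\\
\mu\big\{\operatorname{dist}(v_\e^\kappa,\{I\le r^2/2\})\ge\delta\big\}
 &\le1-\mu(\cB+\eta_\e r\cU)\le e^{-\eta_\e^2r^2/2}.
\end{align*}
These are the lower and upper bounds of the large deviations principle in
Freidlin--Wentzell form, with speed $\eta_\e^2$. We have proved our last
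result.

\begin{theorem}\label{main3} (\textbf{Large deviations})\\
Assume {\rm(F)}, {\rm(F$'$)} and $(\Sigma)$, and let $0<\kappa<\frac12$.
Almost surely, the conditional laws of $\e^{-\kappa}(u_\e-u)$ given
$(u^0,W_1)$ satisfy the large deviations principle in $L^2(0,T;L^2(D))$
with speed $\e^{2\kappa-1}$ and good rate function \eqref{rate}. If $u^0$
is deterministic and there is no interior noise, the same holds without
conditioning.
\end{theorem}

\end{document}
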